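\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{exttheorem}{Theorem}
\renewcommand{\theexttheorem}{\Alph{exttheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{probl}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbC{\mathbb{C}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbT{\mathbb{T}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bbE{\mathbb{E}}
\newcommand\bbP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\avg{\mathrm{avg}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\sign{sign}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\codim{codim}
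\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

\title{Explicit rigid sets and limited independence in $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit set $W\subset\{-1,1\}^N$ of quasi-polynomial
cardinality whose Kolmogorov widths satisfy $d_n(W,\ell_1^N)\ge (N-n)/18$ for
all $n<N$. Up to the constant, these are the widths of the whole cube. This
answers a question of Malykhin on explicit $\ell_1$-rigid sets of
subexponential size. We also find, among the first $M$ Walsh or trigonometric
functions, explicit subsystems of $\exp(\log^c M)$ functions that are rigid in
$L_1$, and hence in every symmetric space; Sidon sets provide only $O(\log M)$
such functions. Finally, we prove that $N$ mean zero functions of unit norm are
rigid in $L_1$ as soon as they are $\exp(C\sqrt{\log N})$-wise independent.
\end{abstract}

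\maketitle

\section{Introduction}

Since the early work on lacunary series, analysts have asked which properties
of independent functions survive when independence is weakened. The same
question arises in complexity theory, where one wants to replace a random
object by a small explicit one. The two points of view meet in the problem of
rigidity, that is, of being far from every subspace of small dimension. For the
Hamming metric this problem goes back to Valiant~\cite{Val}, and its version
for sets of vectors to Alon, Panigrahy and Yekhanin~\cite{APY}; see~\cite{Volk}
for a recent discussion. Here we deal with the metric of $L_1$.

For a subspace $V$ of a normed space $X$, let $\rho(x,V)_X$ be the distance
from $x$ to $V$. The Kolmogorov width of a set $W\subset X$ and the averaged
width of a finite system are
\begin{gather*}
d_n(W,X):=\inf_{\dim V\le n}\ \sup_{x\in W}\rho(x,V)_X,\\
d_n^\avg(\{f_1,\ldots,f_N\},X):=\inf_{\dim V\le n}\ \frac1N\sum_{k=1}^N\rho(f_k,V)_X .
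\end{gather*}
The averaged width does not exceed the usual one. A normalized system of $N$
functions is called rigid if its widths stay bounded away from zero for $n$
proportional to $N$. Similarly, a set $W\subset\{-1,1\}^N$ is called
$\ell_1$-rigid if $d_n(W,\ell_1^N)\ge cN$ for such $n$. The model example is the
cube: by the theorem of Pietsch and Stesin (see~\cite[Chapter~VI]{Pin}),
\begin{equation}\label{PS}
d_n(\{-1,1\}^N,\ell_1^N)=N-n .
\end{equation}

Orthonormal systems are rigid in $L_2$. For $p<2$ orthogonality is not enough:
neither the Walsh system~\cite{M22} nor the trigonometric
system~\cite{Sinai,M26} is rigid in $L_p$. On the other hand, if $1<p<2$, then
every $p'$-lacunary orthonormal system is rigid in $L_p$; see~\cite{M24,MR25}.
Astashkin and Malykhin~\cite{AM} proved the rigidity of independent functions
in a wide class of symmetric spaces. These positive results rest on an upper
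$\ell_2$-estimate for a biorthogonal system in the dual space, and no such
estimate is available in $L_\infty$. For $L_1$ one has the following theorem,
which was obtained by means of the VC-dimension.

\begin{exttheorem}[{\cite[Corollary 3.1]{M24}}]\label{extth}
If $f_1,\ldots,f_N$ are independent mean zero functions with $\|f_k\|_1\ge1$,
then $d_n^\avg(\{f_1,\ldots,f_N\},L_1)\ge c(\theta)>0$ whenever
$n\le(1-\theta)N$, $\theta\in(0,1)$.
\end{exttheorem}

The same is known for systems with an unconditional joint
distribution~\cite{M24} and for Sidon sets of characters~\cite{M26}. All these
conditions keep the system close to an independent one. In particular, if
$\pm1$-valued functions satisfy one of them, then the vector $(f_1,\ldots,f_N)$
takes exponentially many values. Malykhin asked for an explicit $\ell_1$-rigid
subset of $\{-1,1\}^N$ of polynomial, or at least subexponential, size
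\cite[\S6, Question~4]{M24}. He also asked how much independence is really
needed for rigidity in $L_1$; see~\cite[\S6]{M24} and~\cite[\S1]{M26}.

Our aim is to answer the subexponential form of the first question and to show
that very little independence is needed. Throughout, $c$ and $C$ are positive
absolute constants.

\begin{theor}\label{th_set}
For every $N\ge4$ there is an explicit set $W\subset\{-1,1\}^N$ with
$$
\log\#W\le C\log^2N\,(\log\log N)^2
$$
such that
$$
d_n(W,\ell_1^N)\ge\frac{N-n}{18},\qquad 0\le n<N .
$$
\end{theor}

Here ``explicit'' means that $W$ is the range of a map which is defined on
binary strings of the indicated length and is computable in time polynomial in
$N$. By~\eqref{PS}, the estimate has the best possible order for every $n$.

The second result gives rigid systems of characters. Let $w_0,w_1,\ldots$ be
the Walsh functions in the Paley numbering, and let
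$e_\lambda(x):=e^{2\pi i\lambda x}$.

\begin{theor}\label{th_char}
For every $N\ge2$ there are explicit sets of $N$ positive integers
$$
\Lambda_1\subset[1,\exp(C\log^{10}N)],\qquad
\Lambda_2\subset[1,\exp(C\log^{11}N)]
$$
such that each of the systems $\Phi=\{w_\lambda\}_{\lambda\in\Lambda_1}$ and
$\Phi=\{e_\lambda\}_{\lambda\in\Lambda_2}$ satisfies
$$
d_n^\avg(\Phi,L_1)\ge\frac1{60}\Big(1-\frac nN\Big),\qquad 0\le n<N .
$$
Consequently, the same estimate holds in every symmetric space $X$ on $[0,1]$
with $\|\chi_{[0,1]}\|_X=1$.
\end{theor}

Thus the first $M$ Walsh or trigonometric functions contain an $L_1$-rigid
subsystem of size $\exp(\log^cM)$. A Sidon subsystem with a bounded constant
has only $O(\log M)$ elements.

Recall that functions are $K$-wise independent if every subfamily of at most
$K$ of them is independent. Nonconstant Walsh functions are pairwise
independent, so $K=2$ does not imply rigidity in $L_1$. It turns out that
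$K=N^{o(1)}$ does, whatever the distributions of the functions are.

\begin{theor}\label{th_indep}
Let $N\ge2$ and $K\ge\exp(C\sqrt{\log N})$. If real mean zero functions
$f_1,\ldots,f_N$ are $K$-wise independent and $\|f_k\|_1\ge1$ for all $k$, then
$$
d_n^\avg(\{f_1,\ldots,f_N\},L_1)\ge\frac1{400}\Big(1-\frac nN\Big),\qquad 0\le n<N .
$$
\end{theor}

The order $1-n/N$ in Theorems~\ref{th_char} and~\ref{th_indep} is sharp, as one
sees by approximating a normalized system by the span of $n$ of its elements.

Let us describe the method. To show that a random vector $f$ is far from $V$ in
$\ell_1^N$, one needs a bounded random vector in $V^\perp$ that correlates with
$f$. The orthogonal projection of $f$ onto $V^\perp$ correlates well, but its
largest coordinate is in general of order $\sqrt{\log N}$, even for independent
signs. We build the required vector as a martingale in $V^\perp$ and freeze
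each coordinate once it becomes large. This device comes from discrepancy
theory, in particular from the random walk of Lovett and Meka~\cite{LM}. The
point here is that polylogarithmically many steps suffice and that each step
uses very little randomness.

Sums of independent copies of a pseudorandom vector, as in the proof of
Theorem~\ref{th_set}, were used for other purposes by Kane~\cite{Kane} and, in
the form of a random walk, in~\cite{CHHL}. In the proof of
Theorem~\ref{th_char} the steps are made inside a small group, in the spirit of
the short code of~\cite{BGHMRS}. Theorem~\ref{th_indep} uses the noise operator
with a complex parameter together with a conformal map, as in the work of
Eskenazis and Ivanisvili~\cite{EI}.

We do not reach polynomial size in Theorem~\ref{th_set}, and we make no claim
about the Hamming metric. Section~\ref{sec_prelim} collects the tools. The
theorems are proved in Section~\ref{sec_main}, where we also give some
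consequences and state open problems.

\section{Preliminaries}\label{sec_prelim}

\subsection{Widths and duality}

We work with complex scalars unless stated otherwise. Complexifying a real
subspace does not increase distances, so our lower bounds hold for real widths
as well. For $x,y\in\bbC^N$ put $\langle x,y\rangle:=\sum_kx_k\overline{y_k}$
and $|x|:=\langle x,x\rangle^{1/2}$. The standard basis is
$\delta_1,\ldots,\delta_N$, and $x\circ y$ is the coordinatewise product. We
write $P_H$ for the orthogonal projection onto a subspace $H$. For
$A\subset\{1,\ldots,N\}$, the corresponding coordinate subspace is $\bbC^A$,
and $I_A$ is the projection onto it. The distance in $\ell_1^N$ is denoted by
$\rho(x,V)$. From now on $N\ge2$ and
$$
r:=\lceil\log_2N\rceil .
$$

Let $f_1,\ldots,f_N$ be integrable functions on a probability space, and let
$f:=(f_1,\ldots,f_N)$. If $v_1,\ldots,v_N$ are linear combinations of $n$ fixed
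functions, then the vector $(v_1,\ldots,v_N)$ takes its values in a fixed
subspace of $\bbC^N$ of dimension at most $n$. Hence
\begin{equation}\label{transp}
N\,d_n^\avg(\{f_1,\ldots,f_N\},L_1)\ge\inf_{\dim V\le n}\bbE\rho(f,V).
\end{equation}
Next, if $y$ is a random vector with $y\in V^\perp$ and $\|y\|_\infty\le B$,
then
\begin{equation}\label{dual}
B\,\bbE\rho(f,V)\ge\re\bbE\langle f,y\rangle ,
\end{equation}
because $\langle f,y\rangle=\langle f-v,y\rangle$ for all $v\in V$. Both
observations are standard; see~\cite{M24,MR25}.

We denote by $F_D$ the Fej\'er kernel on $\bbT=\bbR/\bbZ$ with Fourier
coefficients $(1-|\nu|/D)_+$, $\nu\in\bbZ$. It is nonnegative and has
integral~$1$.

\subsection{Characters with small moments}\label{Prel_char}

Let $h$ be a positive integer and let $\Gamma$ be a compact abelian group with
normalized Haar measure. We call distinct characters $\gamma_1,\ldots,\gamma_N$
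of $\Gamma$ {\it $h$-admissible} if there is $u_0\in\Gamma$ with
$\gamma_k(u_0)=-1$ for all $k$, and
\begin{equation}\label{moment}
\int_\Gamma\Big|\sum_{k=1}^Na_k\gamma_k\Big|^{2h}\le(2h)^h|a|^{2h},\qquad a\in\bbC^N .
\end{equation}
Such characters are orthonormal and have mean zero. We need two classical
examples.

{\it The dyadic example} (cf.~\cite{ABI}). Fix distinct points
$\alpha_1,\ldots,\alpha_N$ of the field $\bbF_{2^r}$ and a nontrivial additive
character $\psi\colon\bbF_{2^r}\to\{-1,1\}$. Let $\Gamma\cong\bbZ_2^{2hr}$ be
the group of polynomials over $\bbF_{2^r}$ of degree less than $2h$, and put
$\gamma_k(u):=\psi(u(\alpha_k))$. By Lagrange interpolation, these signs are
$2h$-wise independent. So the integral in~\eqref{moment} is the same as for
independent signs, and it is at most $(2h-1)!!\,|a|^{2h}$. A suitable constant
polynomial serves as $u_0$.

{\it The trigonometric example.} Let $\Gamma=\bbT$ and $\gamma_k:=e_{b_k}$,
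where
$$
b_k:=1+2\sum_{i=1}^hk^i(hN^h+1)^{i-1}.
$$
From a sum $b_{k_1}+\dots+b_{k_h}$ one recovers the first $h$ power sums of
$k_1,\ldots,k_h$ as digits in base $hN^h+1$. Hence one recovers the indices up
to order, and the integral in~\eqref{moment} is at most $h!\,|a|^{2h}$. All
$b_k$ are odd, so we can take $u_0=1/2$. Note that $\log b_k=O(h^2r)$.

\subsection{Martingales with frozen coordinates}

The next lemma is the common basis of our constructions.

\begin{lemma}\label{lem_freeze}
Let $\cF_0\subset\dots\subset\cF_m$ be $\sigma$-algebras. Suppose that for each
$s=1,\ldots,m$ and each subspace $H\subset\bbC^N$ we are given an
$\cF_s$-measurable random vector $z_s^H\in H$ such that
\begin{equation}\label{steps}
\|z_s^H\|_\infty\le2,\qquad
\bbE(z_s^H\mid\cF_{s-1})=0,\qquad
\bbE(|z_s^H|^2\mid\cF_{s-1})\le\frac{\dim H}m .
\end{equation}
Let $V\subset\bbC^N$ be a subspace of codimension $d$. Then there are
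$\cF_{s-1}$-measurable random subspaces $H_s\subset V^\perp$, taking finitely
many values, such that
\begin{equation}\label{dimH}
\bbE\dim H_s\ge3d/4,\qquad s=1,\ldots,m,
\end{equation}
and the vector $y:=\sum_{s=1}^mz_s^{H_s}\in V^\perp$ satisfies
$\|y\|_\infty\le4$ and $\bbE|y|^2\le d$.
\end{lemma}

\begin{proof}
Put $y^0:=0$ and define inductively
\begin{gather*}
T_s:=\{k\colon|y^{s-1}_k|>2\},\qquad
H_s:=\{x\in V^\perp\colon x_k=0\text{ for all }k\in T_s\},\\
y^s:=y^{s-1}+z_s^{H_s}.
\end{gather*}
A coordinate can change only while its modulus is at most $2$, and then it
changes by at most $2$. Hence $\|y^s\|_\infty\le4$. Since $H_s$ is
$\cF_{s-1}$-measurable, $(y^s)$ is a martingale, and~\eqref{steps} gives
$\bbE|y^s|^2\le sd/m\le d$. It follows that $\bbE\,\#T_s\le d/4$. As
$\dim H_s\ge d-\#T_s$, we get~\eqref{dimH}.
\end{proof}

\section{Main results}\label{sec_main}

\subsection{Explicit rigid sets of sign vectors}

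We first show that the coordinatewise majority turns a tail estimate into
rigidity.

\begin{proposition}\label{prop_maj}
Let $m$ be an even positive integer. Let $\xi$ be a symmetrically distributed
random vector in $\{-1,1\}^N$ with orthonormal coordinates, and assume that
\begin{equation}\label{tail}
\bbP\{|\langle\xi,a\rangle|>2\sqrt m\}\le\frac1{8N^2}
\qquad\text{for all }a\in\bbC^N,\ |a|\le1 .
\end{equation}
Let $\xi^1,\ldots,\xi^{2m+1}$ be independent copies of $\xi$, and put
$f_k:=\sign\sum_{t=1}^{2m+1}\xi^t_k$. Then for every subspace $V\subset\bbC^N$
$$
\bbE\rho(f,V)\ge\frac{\codim V}{18}.
$$
\end{proposition}

\begin{proof}
We may assume that $d:=\codim V\ge1$. Let $\cF_s$ be generated by
$\xi^1,\ldots,\xi^s$. For $s=1,\ldots,m$ put
$$
z_s^H:=m^{-1/2}P_H\xi^s\cdot\chi_{\{\|P_H\xi^s\|_\infty\le2\sqrt m\}} .
$$
This is an odd function of $\xi^s$, and $\bbE|P_H\xi^s|^2=\dim H$.
So~\eqref{steps} holds. Take $H_s$ and $y$ from Lemma~\ref{lem_freeze}, fix
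$s\le m$, and write $z:=z_s^{H_s}$ and $P:=P_{H_s}$.

The sum $S_k:=\sum_{t\ne s}\xi^t_k$ is an even integer, so
$$
f_k=\sign S_k+\chi_{\{S_k=0\}}\,\xi^s_k\qquad(\sign0:=0).
$$
Given all $\xi^t$ with $t\ne s$, the vector $z$ has mean zero. Therefore the
terms $\sign S_k$ do not contribute to $\bbE\langle f,z\rangle$. Averaging over
$\xi^t$, $t>s$, we obtain
$$
\bbE\langle f,z\rangle=\bbE\langle\Delta\circ\xi^s,z\rangle,
\qquad\text{where }\Delta_k:=\bbP(S_k=0\mid\cF_{s-1}).
$$

Put $\beta_j:=4^{-j}\binom{2j}j$. The sequence $\sqrt j\,\beta_j$ increases,
because $\beta_{j+1}/\beta_j=(2j+1)/(2j+2)$. In particular,
$\sqrt m\,\beta_m\ge1/2$ and $\beta_{m/2}\le\sqrt2\,\beta_m$. Clearly,
$\bbE\Delta_k=\beta_m$. Given $\cF_{s-1}$, the sum $S_k$ still contains at
least $m$ independent signs, whence $0\le\Delta_k\le\beta_{m/2}\le\sqrt2\,\beta_m$.

Let $\Pi:=P_{V^\perp}$. Since $H_s\subset V^\perp$, we have $P_{kk}\le\Pi_{kk}$
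for all $k$. The coordinates of $\xi^s$ are orthonormal, so by~\eqref{dimH}
\begin{align*}
\bbE\langle\Delta\circ\xi^s,P\xi^s\rangle
&=\bbE\sum_k\Delta_k\Pi_{kk}-\bbE\sum_k\Delta_k(\Pi_{kk}-P_{kk})\\
&\ge\beta_md-\sqrt2\,\beta_m(d-\bbE\dim H_s)
\ge\Big(1-\frac{\sqrt2}4\Big)\beta_md .
\end{align*}
It remains to account for the truncation in the definition of $z$. We have
$(P\xi^s)_k=\langle\xi^s,P\delta_k\rangle$, and $P$ is independent of $\xi^s$.
By~\eqref{tail}, the truncation occurs with probability at most $1/(8N)$. Also,
$|\langle\Delta\circ\xi^s,P\xi^s\rangle|\le\sqrt2\,\beta_mN$. As $d\ge1$, it
follows that
$$
\re\bbE\langle f,z\rangle\ge\Big(1-\frac{3\sqrt2}8\Big)\frac{\beta_md}{\sqrt m}.
$$
Summing over $s=1,\ldots,m$, we get
$\re\bbE\langle f,y\rangle\ge\frac12(1-3\sqrt2/8)\,d\ge4d/18$. Now
apply~\eqref{dual} with $B=4$.
\end{proof}

Let $\eps$ be uniformly distributed on $\{-1,1\}^N$ and let $m:=8r$. For
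$|a|\le1$ the set $\{x\colon|\langle x,a\rangle|>2\sqrt m\}$ is covered by the
four half-spaces
\begin{equation}\label{half}
\{\pm\re\langle x,a\rangle>\sqrt{2m}\},\qquad\{\pm\im\langle x,a\rangle>\sqrt{2m}\}.
\end{equation}
By Hoeffding's inequality, $\eps$ falls into each of them with probability at
most $e^{-m}\le1/(64N^2)$. So $\eps$ satisfies~\eqref{tail}. The majority of
independent copies of $\eps$ is again uniform on the cube. We thus obtain the
following quantitative form of Theorem~\ref{extth} for independent signs, which
will be used in \S\ref{sec_indep}:
\begin{equation}\label{cube}
\bbE\rho(\eps,V)\ge\frac{\codim V}{18}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th_set}]
We use a theorem of Gopalan, Kane and Meka \cite[Corollary~1.2]{GKM}. For
$\eta\in(0,1/2)$ it gives an explicit map $G\colon\{0,1\}^l\to\{-1,1\}^N$ with
$$
l=O\big(\log(N/\eta)\,(\log\log(N/\eta))^2\big)
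$$
such that $|\bbP\{G(u)\in E\}-\bbP\{\eps\in E\}|\le\eta$ for every half-space
$E$, where $u$ is uniform on $\{0,1\}^l$.

Take $\eta:=1/(64N^2)$ and $m:=8r$. Let $\gamma=(\gamma_1,\ldots,\gamma_N)$ be
the dyadic example of \S\ref{Prel_char} with $h=1$, chosen independently of
$u$, and put $\xi:=\gamma\circ G(u)$. Given $u$, this vector is symmetrically
distributed and has orthonormal coordinates. Given $\gamma$, it falls into each
of the half-spaces~\eqref{half} with probability at most
$e^{-m}+\eta\le1/(32N^2)$. Hence~\eqref{tail} holds.

Let $W$ be the set of values of the vector $f$ from
Proposition~\ref{prop_maj}. Every subspace of dimension at most $n$ is at
distance at least $(N-n)/18$ from some point of $W$. The vector $f$ is computed
from $(2m+1)(l+2r)=O(\log^2N\,(\log\log N)^2)$ random bits, which gives the
bound for $\#W$.
\end{proof}

\begin{remark}
The result of~\cite{GKM} serves only to lower the exponent. Let $\xi$ be the
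dyadic example itself, with $h=3r$, and let $m=2h$. By~\eqref{moment} and
Markov's inequality, the probability in~\eqref{tail} is at most
$4^{-h}\le1/(8N^2)$. This gives an elementary set of size $\exp(O(\log^3N))$
with the same width estimate. It consists of all vectors
$$
\Big(\sign\sum_{t=1}^{12r+1}\psi(u_t(\alpha_k))\Big)_{k=1}^N,
$$
where $u_t$ are polynomials over $\bbF_{2^r}$ of degree less than $6r$.
\end{remark}

\begin{remark}
For $1<q\le2$ the vector $y$ from Lemma~\ref{lem_freeze} satisfies
$\bbE\|y\|_{q'}^{q'}\le4^{q'-2}d$. Using H\"older's inequality in place
of~\eqref{dual}, we get $d_n(W,\ell_q^N)\ge(N-n)^{1/q}/18$. So one set $W$ is
rigid in all the spaces $\ell_q^N$, $1\le q\le2$, with a constant independent
of $q$.
\end{remark}

\begin{probl}
Is there an explicit $\ell_1$-rigid subset of $\{-1,1\}^N$ of size $N^{O(1)}$?
This is the remaining part of \cite[Question~4]{M24}. Our martingale makes
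about $\log N$ steps, and each of them needs at least $\log_2N$ new random
bits.
\end{probl}

\subsection{Rigid systems of characters}

The majority function does not respect the group structure, so for
Theorem~\ref{th_char} we need steps of another kind. Each step will randomize a
small fraction of the coordinates. Put
$$
h:=20r,\qquad\tau:=\frac1{32h},
$$
and let $p$ be the smallest prime with $p\ge8r\tau^{-3}$. By Bertrand's
postulate, $p\le16r\tau^{-3}<2^{32}r^4$. Consequently,
\begin{equation}\label{param}
4pN^2\le2^{34+6r}\le4^h .
\end{equation}

Let $\pi_k$ be the polynomial over $\bbF_p$ of degree less than $r$ whose
coefficients are the binary digits of $k-1$. As in~\cite{NW}, we use the graphs
of these polynomials. Consider the $L:=p^2$ sets
$$
\{k\in\{1,\ldots,N\}\colon\pi_k(x)=x'\},\qquad(x,x')\in\bbF_p^2,
$$
and number them $A_0,\ldots,A_{L-1}$. Each index belongs to exactly $p$ of these
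sets. Two distinct indices belong simultaneously to fewer than $r$ of them.
Thus, for a uniformly chosen $l$,
\begin{equation}\label{design}
\bbP\{k\in A_l\}=\frac1p,\qquad\bbP\{j,k\in A_l\}\le\frac r{p^2}\quad(j\ne k).
\end{equation}

\begin{proposition}\label{prop_char}
Let $\gamma_1,\ldots,\gamma_N$ be $h$-admissible characters of $\Gamma$. Define
characters of $\Gamma^L$ by
$$
f_k(t):=\prod_{l\colon k\in A_l}\gamma_k(t_l),\qquad t=(t_0,\ldots,t_{L-1})\in\Gamma^L .
$$
Then for every subspace $V\subset\bbC^N$
$$
\int_{\Gamma^L}\rho(f(t),V)\,dt\ge\frac{\codim V}{30}.
$$
\end{proposition}

The difficulty is that the steps must be bounded in every coordinate, whereas
\eqref{design} controls only most columns of a given projection. The next lemma
removes the exceptional columns at a small cost in rank.

\begin{lemma}\label{lem_proj}
Let $P$ be an orthogonal projection in $\bbC^N$, let $A\subset\{1,\ldots,N\}$,
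and put
$$
\Theta(P,A):=\sum_{k=1}^N\ \sum_{i,j\in A,\ i\ne j}|P_{ik}|^2|P_{jk}|^2 .
$$
There is an orthogonal projection $M$ onto a subspace of $\bbC^A$ such that

{\rm(i)} $\rank(I_A-M)\le2\tau^{-3}\Theta(P,A)$;

{\rm(ii)} each vector $MP\delta_k$ is a sum $v+b$, where $v,b\in\bbC^A$,
$\|v\|_1\le1$ and $|b|\le2\sqrt\tau$.
\end{lemma}

\begin{proof}
Write $\Theta:=\Theta(P,A)$ and $a^k:=I_AP\delta_k$. Call $k$ heavy if
$|a^k|^2-\|a^k\|_\infty^2>\tau$. For a heavy $k$,
$$
\sum_{i\ne j}|a^k_i|^2|a^k_j|^2=\sum_i|a^k_i|^2\big(|a^k|^2-|a^k_i|^2\big)\ge\tau|a^k|^2 .
$$
So the positive semidefinite matrix $\Sigma:=\sum_{k\text{ heavy}}a^k(a^k)^*$
has trace at most $\Theta/\tau$. Put
$$
B:=\{j\in A\colon\Sigma_{jj}\le\tau^2\},\qquad\Sigma':=I_B\Sigma I_B .
$$
Then $\#(A\setminus B)\le\Theta/\tau^3$. Let $Q$ be the spectral projection of
$\Sigma'$ corresponding to the eigenvalues greater than $\tau$. Its range lies
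in $\bbC^B$, and $Q\le\Sigma'/\tau$. Hence
$$
\rank Q\le\Theta/\tau^2,\qquad|Q\delta_j|^2=Q_{jj}\le\tau\quad\text{for all }j.
$$
The orthogonal projection $M:=I_B-Q$ therefore satisfies (i).

Let us check (ii). Note that $MP\delta_k=Ma^k$. If $k$ is heavy, then
$$
|Ma^k|^2\le\|M\Sigma M\|=\|M\Sigma'M\|\le\tau,
$$
and we take $v=0$. Otherwise $a^k=\alpha\delta_j+b'$ for some $j$, with
$|\alpha|\le1$ and $|b'|\le\sqrt\tau$. In this case we take
$v:=\alpha I_B\delta_j$ and $b:=Mb'-\alpha Q\delta_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_char}]
Consider the following random walk $t^0,\ldots,t^p$ on $\Gamma^L$. The point
$t^0$ is uniformly distributed. At step $s$ we choose $l_s\in\{0,\ldots,L-1\}$
and $u_s\in\Gamma$ uniformly, independently of each other and of the past, and
add $u_s$ to the coordinate number $l_s$. Each $t^s$ is uniformly distributed.
Let $\cF_s$ be generated by $t^0$ and by $l_i,u_i$, $i\le s$. Put
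$X^s:=f(t^s)$. Then
\begin{equation}\label{update}
X^s_k=X^{s-1}_k\gamma_k(u_s)\ \text{ for }k\in A_{l_s},\qquad
X^s_k=X^{s-1}_k\ \text{ for }k\notin A_{l_s}.
\end{equation}
By~\eqref{design}, $\bbE(X^s\mid\cF_{s-1})=(1-1/p)X^{s-1}$. Iterating, we get
\begin{equation}\label{eigen}
\bbE(X^p\mid\cF_s)=(1-1/p)^{p-s}X^s .
\end{equation}

We now define the vectors $z_s^H$ for Lemma~\ref{lem_freeze}, with $m=p$. Fix
$s$ and $H$. Write $P:=P_H$ and $A:=A_{l_s}$, and let $M$ be the projection
given by Lemma~\ref{lem_proj} for $P$ and $A$. Put
$$
z^\circ:=PMX^s,\qquad z_s^H:=z^\circ\chi_{\{\|z^\circ\|_\infty\le2\}} .
$$

Let $\bbE'$ and $\bbP'$ refer to averaging over $u_s$ only. By~\eqref{update},
the coordinates $X^s_k$, $k\in A$, are orthonormal with respect to $\bbE'$.
Hence
\begin{equation}\label{traces}
\bbE'|z^\circ|^2=\bbE'\langle I_AX^s,z^\circ\rangle=\tr(PM).
\end{equation}
Replacing $u_s$ by $u_s+u_0$ changes the sign of $z^\circ$, so $\bbE'z_s^H=0$.
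Furthermore, by~\eqref{design},
$$
\bbE\tr(PI_A)=\frac{\dim H}p,\qquad
\bbE\,\Theta(P,A)\le\frac r{p^2}\sum_k|P\delta_k|^4\le\frac{r\dim H}{p^2}.
$$
We have $0\le\tr(P(I_A-M))\le\rank(I_A-M)$. So Lemma~\ref{lem_proj}(i) and the
choice of $p$ give
\begin{equation}\label{trPM}
\frac{3\dim H}{4p}\le\bbE\tr(PM)\le\frac{\dim H}p .
\end{equation}
Since $l_s$ is independent of $\cF_{s-1}$, all the conditions~\eqref{steps}
follow.

Next we estimate the effect of the truncation. With $v$ and $b$ from
Lemma~\ref{lem_proj}(ii),
$$
|z^\circ_k|=|\langle X^s,MP\delta_k\rangle|\le1+|\langle X^s,b\rangle| .
$$
The vector $b$ is supported in $A$. By~\eqref{update}, \eqref{moment} and
Markov's inequality,
$$
\bbP'\{|z^\circ_k|>2\}\le(2h\cdot4\tau)^h=4^{-h}.
$$
Thus $\bbP'\{z_s^H\ne z^\circ\}\le N4^{-h}$, while
$|\langle I_AX^s,z^\circ\rangle|\le N$. The coordinates of $X^s$ outside $A$ do
not depend on $u_s$, and $\bbE'z_s^H=0$. Therefore, by~\eqref{traces}
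and~\eqref{param},
$$
\re\bbE'\langle X^s,z_s^H\rangle=\re\bbE'\langle I_AX^s,z_s^H\rangle
\ge\tr(PM)-\frac1{4p}.
$$
For $H\ne\{0\}$, this and~\eqref{trPM} yield
\begin{equation}\label{gain}
\re\bbE\big(\langle X^s,z_s^H\rangle\mid\cF_{s-1}\big)\ge\frac{\dim H}{2p}.
\end{equation}
For $H=\{0\}$ inequality~\eqref{gain} is trivial.

Finally, let $d:=\codim V$, and take $H_s$ and $y$ from Lemma~\ref{lem_freeze}.
By~\eqref{eigen}, \eqref{gain}, \eqref{dimH} and the inequality
$(1-1/p)^{p-1}\ge1/e$,
$$
\re\bbE\langle X^p,y\rangle
=\sum_{s=1}^p\Big(1-\frac1p\Big)^{p-s}\re\bbE\langle X^s,z_s^{H_s}\rangle
\ge\frac{3d}{8e}.
$$
Now~\eqref{dual} gives $\bbE\rho(X^p,V)\ge3d/(32e)\ge d/30$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_char}]
Apply Proposition~\ref{prop_char} to the dyadic example. Here
$\Gamma^L\cong\bbZ_2^{J}$ with $J=2hrp^2=O(r^{10})$. The characters $f_k$ are
nontrivial and distinct: if $k\in A_l$, then $f_k$ restricts to $\gamma_k$ on
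the $l$th factor, whereas any other $f_j$ restricts to $\gamma_j$ or to $1$.
Under the usual identification of $\bbZ_2^J$ with the dyadic intervals of
length $2^{-J}$, the $f_k$ become Walsh functions $w_\lambda$ with
$1\le\lambda<2^J$. By~\eqref{transp}, they satisfy the required estimate with
the constant $1/30$.

Now apply Proposition~\ref{prop_char} to the trigonometric example. We obtain
distinct characters $f_k$ of $\bbT^L$ with the same estimate, and it remains to
transfer them to $\bbT$. Put
$$
D:=2p\max_kb_k,\qquad R:=2D,\qquad\lambda_k:=b_k\sum_{l\colon k\in A_l}R^l .
$$
Then $\log\lambda_k\le L\log R=O(r^{11})$. The operator
$$
(U\varphi)(t):=\int_0^1\varphi(x)\prod_{l=0}^{L-1}F_D(t_l-R^lx)\,dx
$$
is a contraction from $L_1(\bbT)$ to $L_1(\bbT^L)$. An integer has at most one
representation $\sum_l\nu_lR^l$ with $|\nu_l|<D$. Expanding the kernels, we
therefore find that
$$
Ue_{\lambda_k}=(1-b_k/D)^pf_k,\qquad\text{where }(1-b_k/D)^p\ge1/2 .
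$$
So the numbers $\lambda_k$ are distinct, and
$\rho(f_k,UE)_{L_1}\le2\rho(e_{\lambda_k},E)_{L_1}$ for every subspace
$E\subset L_1(\bbT)$. This gives the estimate with the constant $1/60$.

The last assertion of the theorem holds because $\|\varphi\|_X\ge\|\varphi\|_1$
in every symmetric space with $\|\chi_{[0,1]}\|_X=1$; see
\cite[Theorem~II.4.1]{KPS}.
\end{proof}

In the dyadic case the values of $f$ form a group, that is, a binary linear
code. As far as the $\ell_1$-widths of orbits are concerned, this code can
replace the group of all sign changes. Let $x_1^*\ge\dots\ge x_N^*$ be the
moduli of the coordinates of $x$ in nonincreasing order.

\begin{cor}\label{cor_code}
There is an explicit subgroup $\mathcal G\subset\{-1,1\}^N$ of order at most
$\exp(C\log^{10}N)$ such that for all $x\in\bbR^N$ and $n<N$
$$
\frac1{30}\sum_{k>n}x_k^*\le d_n(\{g\circ x\colon g\in\mathcal G\},\ell_1^N)\le\sum_{k>n}x_k^* .
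$$
\end{cor}

\begin{proof}
The upper bound is attained on a coordinate subspace. For the lower bound, let
$\mathcal G:=f(\Gamma^L)$ in the dyadic case, so that $f$ is uniformly
distributed on $\mathcal G$. Let $\dim V\le n$. For $v\in V$ put
$v'_k:=v_k/x_k$ if $x_k\ne0$ and $v'_k:=0$ otherwise. The vectors $v'$ form a
subspace $V'$ of dimension at most $n$. With $B_\sigma:=\{k\colon|x_k|\le\sigma\}$,
$$
\|g\circ x-v\|_1\ge\int_0^\infty\sum_{k\notin B_\sigma}|g_k-v'_k|\,d\sigma
\ge\int_0^\infty\rho(g,V'+\bbC^{B_\sigma})\,d\sigma .
$$
By Proposition~\ref{prop_char}, the average of the right-hand side over
$g\in\mathcal G$ is at least
$$
\frac1{30}\int_0^\infty(N-\#B_\sigma-n)_+\,d\sigma=\frac1{30}\sum_{k>n}x_k^* .\qedhere
$$
\end{proof}

\begin{remark}
Consider the sign matrix whose rows are the elements of $\mathcal G$. Suppose
that its rank is reduced to $N/2$ by changing some entries, each by at most
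$\theta$. By Proposition~\ref{prop_char}, the proportion of changed entries is
at least $1/(60\theta)$. Orthogonality of the columns alone gives
$1/(2\theta^2)$.
\end{remark}

\begin{probl}
Do the first $M$ Walsh or trigonometric functions contain an $L_1$-rigid
subsystem of size $M^c$?
\end{probl}

\subsection{Rigidity under limited independence}\label{sec_indep}

By~\eqref{cube}, on the whole cube there is a bounded function with values in
$V^\perp$ that correlates with $\eps$. To use it for $K$-wise independent
functions, we turn it into a polynomial of low degree. This is done by a linear
operator, so that the values stay in $V^\perp$. Let $\Pi_j$ denote the
orthogonal projection of $L_2(\{-1,1\}^N)$ onto the span of the monomials
$\eps_I:=\prod_{i\in I}\eps_i$ with $\#I=j$.

\begin{lemma}\label{lem_mult}
Let $q\ge2$ be an even integer and let $D:=\lceil e^{2\sqrt q}\rceil$. There
are real numbers $\mu_0,\ldots,\mu_{D-1}$ with $\mu_1\ge1/4$ such that the
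operator $S:=\sum_{j<D}\mu_j\Pi_j$ is a contraction of the complex space
$L_q(\{-1,1\}^N)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $\zeta\in\bbC$ for which the map
$a+b\eps_1\mapsto a+\zeta b\eps_1$ is a contraction of $L_q(\{-1,1\})$. This set
is convex and contains $\pm1$. It also contains the disc $|\zeta|\le q^{-1/2}$,
by Bonami's two-point inequality~\cite{Bon}. Indeed,
$\binom q{2j}\le q^j\binom{q/2}j$, so for such $\zeta$
$$
\bbE|a+\zeta b\eps_1|^q\le\sum_j\binom q{2j}|a|^{q-2j}|\zeta b|^{2j}
\le(|a|^2+|b|^2)^{q/2}\le\bbE|a+b\eps_1|^q .
$$
By convexity, $Z$ contains the rectangle $|\re\zeta|\le1/2$,
$|\im\zeta|\le1/(2\sqrt q)$. Applying the two-point map in each variable in
turn, we see that $T_\zeta:=\sum_j\zeta^j\Pi_j$ is a contraction of
$L_q(\{-1,1\}^N)$ for every $\zeta\in Z$.

Put
$$
\kappa:=\frac1{\pi\sqrt q},\qquad\alpha:=\tanh\frac1{4\kappa},\qquad
\varphi(w):=\kappa\log\frac{1+\alpha w}{1-\alpha w}.
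$$
The function $\varphi$ is analytic in a neighbourhood of the closed unit disc
and maps this disc into the above rectangle. Its Taylor coefficients
$\varphi_\nu$ are nonnegative, and
$$
\varphi(0)=0,\qquad\varphi(1)=\frac12,\qquad
\varphi'(1)=\kappa\sinh\frac1{2\kappa}\le\frac D4 .
$$
The operator
$$
S:=\int_0^1T_{\varphi(e^{2\pi ix})}F_D(x)\,dx
$$
is an average of contractions, and so is a contraction. It equals
$\sum_j\mu_j\Pi_j$ with $\mu_j=\int_0^1\varphi(e^{2\pi ix})^jF_D(x)\,dx$. Since
$\varphi^j$ has a zero of order $j$ at the origin, $\mu_j=0$ for $j\ge D$.
Finally,
$$
\mu_1=\sum_\nu\Big(1-\frac\nu D\Big)_+\varphi_\nu\ge\varphi(1)-\frac{\varphi'(1)}D\ge\frac14 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_indep}]
Put $q:=2r+12$, and take $D$ and $S$ from Lemma~\ref{lem_mult}. We choose the
constant $C$ so that $K\ge qD$. Dividing $f_k$ by its norm does not increase
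its distance to a subspace, so we may assume that $\|f_k\|_1=1$.
By~\eqref{transp}, it suffices to prove that $\bbE\rho(f,V)\ge d/400$ for every
subspace $V$ of codimension $d\ge1$.

For each $x\in\{-1,1\}^N$ choose, by duality, a vector $y(x)\in V^\perp$ with
$\|y(x)\|_\infty\le1$ and $\langle x,y(x)\rangle=\rho(x,V)$. Put $Y_k:=Sy_k$.
The function $Y=(Y_1,\ldots,Y_N)$ takes values in $V^\perp$. Each $Y_k$ is a
polynomial of degree less than $D$, and $\|Y_k\|_q\le1$ on the cube. Let $c_k$
be the coefficient of $x_k$ in $Y_k$. By~\eqref{cube},
\begin{equation}\label{linear}
\re\sum_kc_k=\mu_1\,\bbE\rho(\eps,V)\ge d/72 .
\end{equation}

We now attach a random sign to each $f_k$. Put
$g_k:=\frac12(\sign f_k-\bbE\sign f_k)$. Then $|g_k|\le1$, $\bbE g_k=0$ and
$\bbE f_kg_k=1/2$. Enlarging the probability space, take variables
$\omega_1,\ldots,\omega_N$ that are uniform on $[-1,1]$ and independent of each
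other and of $f$. Let $\xi_k:=\sign(g_k-\omega_k)$. Then $\bbE\xi_k=0$ and
$\bbE f_k\xi_k=1/2$, and the pairs $(f_k,\xi_k)$ are $K$-wise independent.
Writing $\xi_I:=\prod_{i\in I}\xi_i$, we therefore have
\begin{equation}\label{vanish}
\bbE f_k\xi_I=\bbE|f_k|\xi_I=0\qquad\text{if }\#I<K\text{ and }I\not\subset\{k\}.
\end{equation}
Since also $\bbE f_k=0$, relations~\eqref{linear} and~\eqref{vanish} give
\begin{equation}\label{corr}
\re\bbE\langle f,Y(\xi)\rangle=\frac12\re\sum_kc_k\ge\frac d{144}.
\end{equation}

As $q$ is even, $|Y_j|^q$ is a polynomial on the cube of degree less than
$qD\le K$. Its coefficients do not exceed $\|Y_j\|_q^q\le1$ in modulus. Hence,
by~\eqref{vanish},
$$
\bbE|f_k|\,|Y_j(\xi)|^q\le2\qquad\text{for all }j,k .
$$
On the event $E:=\{\|Y(\xi)\|_\infty>2\}$ we have
$\|Y(\xi)\|_\infty\le2^{1-q}\sum_j|Y_j(\xi)|^q$. So
$$
\bbE|\langle f,Y(\xi)\rangle|\chi_E
\le2^{1-q}\sum_{j,k}\bbE|f_k|\,|Y_j(\xi)|^q\le2^{2-q}N^2\le2^{-10}.
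$$
Applying~\eqref{dual} to the vector $Y(\xi)(1-\chi_E)$ and using~\eqref{corr},
we conclude that
$$
2\,\bbE\rho(f,V)\ge\frac d{144}-\frac1{1024}\ge\frac d{200}.\qedhere
$$
\end{proof}

\begin{probl}
Does Theorem~\ref{th_indep} hold with $K=\log^CN$, or even with a constant $K$?
\end{probl}

\end{document}
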